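\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arc}[1]{\gamma_{#1}}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Trefoils Inscribed in a Knotted Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot has an inscribed trefoil if six of its points, joined in their cyclic
order, form a knotted hexagon. Hugelmeyer found such points on every
real-analytic knot whose Conway polynomial has a nonzero quadratic term.
We prove that they exist on every nontrivial real-analytic knot, and indeed on
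every nontrivial tame knot, however rough, that has no planar subarc.
The proof combines the shortest essential secant of Denne and Sullivan with a
family of slightly bent rays.
\end{abstract}

\maketitle

Hugelmeyer~\cite{Hug} considered a knotted relative of the square peg problem.
Must a nontrivial knot contain six points which, when joined by segments in
the order they occur along the curve, form a trefoil? He showed that the answer
is yes for a real-analytic knot whose Conway polynomial has a nonzero quadratic
coefficient. (Yoshida~\cite{Yos} later studied the handedness of these
trefoils.) One cannot ask for fewer points or for another knot type: polygons
with fewer than six edges are unknotted, and every knotted hexagon is a trefoil.
(See~\cite{Cal}, and \cite{GPS} for recent work on which sets of six points
span one.)

The condition on the Conway polynomial leaves out many knots. Among them are
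the connected sum of a trefoil and a figure-eight, and every knot with trivial
Alexander polynomial. As far as we know, the question has remained open for
these knot types even in the analytic case.

We remove the condition, and so settle the question for analytic knots:
\emph{every nontrivial real-analytic knot has an inscribed trefoil.}
In fact we need no differentiability. The conclusion holds for every nontrivial
tame knot that has no planar subarc. The hexagon is also large, with
an edge longer than the shortest essential secant of the knot.

It would not suffice to treat generic curves and pass to a limit. Trefoils
inscribed in nearby curves can shrink to a point, or collapse into a line or
plane, and the limiting hexagon need not be knotted. Our proof deals separately
with these two dangers.

Against shrinking, we use an idea from the work of Denne and
Sullivan~\cite{DS} on distortion. Essential secants, which go back to
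Kuperberg~\cite{Kup}, persist in limits, and a tame knot has a shortest one.
This fixes a scale at which the knotting must be visible. Denne and Sullivan
then find a trisecant on the border between essential and inessential arcs.
We look in a similar way at the border between two kinds of essential secants,
where a fourth collinear point appears. The outline of this step is that of
Denne's proof~\cite{Den} that knots have alternating quadrisecants, which in
turn builds on Pannwitz~\cite{Pan} and Schmitz~\cite{Sch}.

Against collapse, we need something new. We run the quadrisecant argument with
rays that are slightly bent, by an amount that decays very quickly along each
ray. The result is a true chord of the knot that passes through the
\emph{interiors} of the convex hulls of two small subarcs, and meets them in
the opposite order from the one in which the knot does. The ends of this chord,
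with two points from each subarc, are the vertices of a trefoil.

Our theorem does not cover knots that contain a planar subarc, and in
particular it does not cover polygons. The hulls just mentioned can then be
flat. We expect inscribed trefoils to exist in that case too, but we have not
proved it.

\section{Definitions and background}

A \emph{knot} is an oriented simple closed curve $K\subset\R^3\subset S^3$,
with a continuous injective parametrization $\gamma\colon\R/\Z\to\R^3$.
All our knots are tame, but nothing is assumed about their regularity.
For distinct $p,q\in K$, we write $\arc{pq}$ for the closed subarc running from
$p$ to $q$, and $\seg{pq}$ for the straight segment. A subarc always has more
than one point. The convex hull of a set $J$ is $\conv J$.

\begin{definition}
A knot is \emph{nowhere planar} if none of its subarcs lies in a plane.
An \emph{inscribed trefoil} in $K$ is an embedded hexagon, forming a trefoil of
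either handedness, whose vertices lie on $K$ in the same cyclic order as on the
hexagon.
\end{definition}

We use essential secants in the form given in~\cite{DDS,DS}.

\begin{definition}
Let $S$ be an arc from $p$ to $q$ that meets $K$ only at its ends. Say that $S$
is \emph{parallel} to $\arc{pq}$ if the loop $\arc{pq}\cup S$ bounds a singular
disk whose interior misses $K$. The subarc $\arc{pq}$ is \emph{essential} if
there are such arcs $S$, arbitrarily $C^0$-close to $\seg{pq}$, that are not
parallel to $\arc{pq}$. The secant $\seg{pq}$ is \emph{essential} if both
$\arc{pq}$ and $\arc{qp}$ are.
\end{definition}

The following result is \cite[Cor.~2.6]{DS}.

\begin{theorem}\label{thm:short}
A nontrivial tame knot has a shortest essential secant. \qed
\end{theorem}

We denote its length by $\sigma>0$.

Our trefoils will all come from a singular hexagon in which two edges cross a
third. To recognize them we use arc presentations~\cite{Cro}. The half-planes
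bounded by a line $L$ are called \emph{pages}. Number five points of the circle
$L\cup\{\infty\}$ in cyclic order by the elements of $\Z/5$. If five pages, also
taken in cyclic order, contain simple arcs joining the pairs
\begin{equation}\label{eq:pages}
\{1,3\},\quad \{5,2\},\quad \{4,1\},\quad \{3,5\},\quad \{2,4\},
\end{equation}
then the union of these arcs is a trefoil. This is the standard five-page
presentation, or $5\times5$ grid diagram, of the $(2,3)$ torus knot.

\begin{lemma}\label{lem:hex}
In affine coordinates $(x,y,z)$, let $a,b,c,d$ be distinct points in this order
along the $z$-axis. Suppose that
\begin{itemize}
\item $p$ and $p'$ lie in the plane $y=0$, with $x(p)>0>x(p')$ and
$c\in\seg{pp'}$;
\item $q$ and $q'$ lie in the plane $x=0$, with $y(q)>0>y(q')$ and
$b\in\seg{qq'}$.
\end{itemize}
Then after any sufficiently small motion that takes $p'$ into $\{y<0\}$ and
$q'$ into $\{x>0\}$, the hexagon $a\,p\,p'\,q\,q'\,d$ is a trefoil.
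\end{lemma}

\begin{proof}
Label the pages around the $z$-axis by their polar angle. Before the motion,
the path $a\,p\,c$ lies in page $0$, the segment $\seg{cp'}$ in page $\pi$,
the segment $\seg{qb}$ in page $\pi/2$, and the path $b\,q'\,d$ in page
$3\pi/2$. The edge $\seg{p'q}$ crosses the wedge between pages $\pi/2$ and
$\pi$ at positive distance from the axis. So the hexagon has exactly two double
points, $b$ and $c$, where $\seg{da}$ crosses another edge.

The knot type after a small motion depends only on the sides on which
$\seg{da}$ passes these two edges. For the motion in the statement, it passes
$\seg{pp'}$ on the side $y>0$ and $\seg{qq'}$ on the side $x<0$. We get the
same knot by leaving all vertices fixed and bowing $\seg{da}$ slightly into
page $3\pi/4$.

Now slide $\seg{p'q}$ directly away from the axis until it passes through
$\infty$. Nothing is in the way, since the bowed edge is nearer the axis.
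We obtain arcs joining
$$\{a,c\},\quad \{\infty,b\},\quad \{d,a\},\quad \{c,\infty\},\quad \{b,d\}$$
in the pages $0$, $\pi/2$, $3\pi/4$, $\pi$, $3\pi/2$, respectively.
Numbering $a,b,c,d,\infty$ as $1,\dots,5$ gives~\eqref{eq:pages}.
\end{proof}

\section{Essential secants along bent rays}

In this section $K$ is any nontrivial tame knot. We first give a way to detect
essential secants that applies equally to curved paths.

Let $N$ be an open solid torus with core $K$. As $K$ is nontrivial, the loop
theorem shows that $\pi_1(N\setm K)$ injects into $\pi_1(S^3\setm K)$.
Let $\Pi\colon\widetilde X\to S^3\setm K$ be the covering corresponding to this
subgroup. One component of $\Pi^{-1}(N\setm K)$ maps homeomorphically onto
$N\setm K$. Glue $N$ to $\widetilde X$ along that component, and call the
resulting manifold $M$. Then $\Pi$ extends to a local homeomorphism $M\to S^3$.
We regard $K\subset N$ as subsets of $M$, so that $N$ is one component of
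$\Pi^{-1}(N)$. The inclusion $N\setm K\subset\widetilde X$ is an isomorphism on
$\pi_1$. By van Kampen's theorem, $\pi_1(M)$ is therefore infinite cyclic,
generated by $K$.

Given a path in $S^3$ that starts on $K$, try to lift it to $M$ from the same
point of $K\subset M$. The lift is unique as long as it exists. If it does not
exist on the whole path, there is a first time $\tau$ to which it cannot be
extended. At time $\tau$ the path is on $K$, since $\Pi$ is a covering
elsewhere. Just before $\tau$ the lift runs in a component of $\Pi^{-1}(N)$
other than $N$. We then say the path is \emph{blocked} at the point of $K$ it
reaches at time $\tau$.

The next lemma is a version of the spanning-disk argument of
Pannwitz~\cite{Pan} and Kuperberg~\cite{Kup}.

\begin{lemma}\label{lem:loop}
Consider a continuous loop of paths in $S^3$, each running from $K$ to
$\infty$. If their starting points wind a nonzero number of times around $K$,
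then one of the paths is blocked.
\end{lemma}

\begin{proof}
Otherwise every path lifts to $M$, and by the monodromy theorem the lifts vary
continuously. Their endpoints lie in the discrete set $\Pi^{-1}(\infty)$, so
they all agree. The lifts thus contract a nonzero multiple of $K$ in $M$,
which is impossible.
\end{proof}

\begin{lemma}\label{lem:ess}
Let $S_n\colon[0,1]\to\R^3$ be paths that start on $K$ and are blocked at
time~$1$. Suppose they converge uniformly to the linear path from $b$ to $c$.
Then $\seg{bc}$ is an essential secant, and so $|b-c|\ge\sigma$.
\end{lemma}

\begin{proof}
Clearly $b,c\in K$. If $b=c$, then $S_n$ eventually lies in $N$ and is not
blocked. So $b\ne c$.

Take $n$ large, and stop the lift of $S_n$ just before time $1$, when it is in
a component $N'\ne N$ of $\Pi^{-1}(N)$. Since $K$ is tame, a small homotopy
pushes this lifted path off $K\subset M$. Project the result, join its ends to
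$b$ and $c$ by short paths through $N\setm K$, and put it in general position.
This gives an arc $S$ from $b$ to $c$, as close as we like to $\seg{bc}$, that
meets $K$ only at its ends. Its interior has a lift to $\widetilde X$ that
begins in $N$ and ends in $N'$.

Suppose $S$ were parallel to $\arc{bc}$. Remove from the spanning disk the
closed boundary arc that maps to $\arc{bc}$. What remains is simply connected
and maps to $S^3\setm K$, so it has a lift extending that of the interior
of~$S$. A thin strip along the removed arc is connected and maps into
$N\setm K$, so it lifts into a single component of $\Pi^{-1}(N)$. But this strip
contains both ends of the interior of $S$, a contradiction. The same argument
applies to $\arc{cb}$.
\end{proof}

Fix $s_0\in(0,\tfrac12)$ so small that every arc $\gamma([t,t+s_0])$ has
diameter less than~$\sigma$. The pairs
$$(a,b)=\big(\gamma(t),\gamma(t+s)\big),\qquad s_0\le s\le 1-s_0,$$
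form a compact annulus $A$. On its boundary circle $A_0=\{s=s_0\}$ the arc
$\arc{ab}$ has diameter less than $\sigma$. On the other boundary circle $A_1$,
the same is true of $\arc{ba}$.

\begin{definition}
Let $Q$ be the set of quadruples $(a,b,c,d)$ such that $(a,b)\in A$, the points
$c\in\arc{ab}$ and $d\in\arc{ba}$ both lie on the ray from $b$ pointing away
from~$a$, and
$$|b-c|\ge\sigma,\qquad |b-d|\ge\sigma.$$
\end{definition}

The set $Q$ is compact. In any of its quadruples, $c$ and $d$ differ from $a$
and~$b$, so they are interior to complementary arcs. The four points are
therefore distinct, and occur along $K$ in the cyclic order $a,c,b,d$. Along
their line the order is $a,b,c,d$ or $a,b,d,c$. In either case they form an
alternating quadrisecant in the sense of~\cite{Den}.

We now show that such quadruples survive a small deformation of space, even
one that depends on the first point $a$ and is applied only to the other three.

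\begin{proposition}\label{prop:bent}
For each $n$, let $h_{n,a}$ be a family of homeomorphisms of $\R^3$ depending
continuously on $a\in K$. Suppose they all equal the identity outside a fixed
ball, and that $h_{n,a}(z)\to z$ as $n\to\infty$, uniformly in $a$ and $z$.
Then, along a subsequence, there are points $a_n,b_n,c_n,d_n\in K$ converging to
a quadruple in $Q$ for which
$$a_n,\quad h_{n,a_n}(b_n),\quad h_{n,a_n}(c_n),\quad h_{n,a_n}(d_n)$$
are collinear.
\end{proposition}

\begin{proof}
For large $n$ we have $h_{n,a}(b)\ne a$ for all $(a,b)\in A$. Take the straight
ray from $h_{n,a}(b)$ pointing away from $a$, and apply $h_{n,a}^{-1}$ to it.
We call the result the \emph{bent ray} of $(a,b)$. It is a path from $b$ to
$\infty$ depending continuously on $(a,b)$. As $n\to\infty$, it converges
uniformly to the straight ray from $b$ pointing away from $a$.

Let $C_n\subset A$ be the closure of the set of pairs whose bent ray is blocked
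at a point of $\arc{ab}$. Define $D_n$ in the same way using $\arc{ba}$.

Suppose $(a_n,b_n)\in C_n$ for infinitely many $n$. For each such $n$,
approximate $(a_n,b_n)$ by pairs whose bent rays are blocked in the
corresponding arc, and let $c_n$ be a limit of the blocking points. Then $c_n$
lies in $\arc{a_nb_n}$ and on the bent ray of $(a_n,b_n)$. Pass to a subsequence
with $(a_n,b_n,c_n)\to(a,b,c)$. For each $n$, choose an approximating pair which,
along with its blocking point, is within $1/n$ of $(a_n,b_n,c_n)$. The initial
pieces of these bent rays, up to their blocking points, converge to $\seg{bc}$.
By Lemma~\ref{lem:ess} we get
\begin{equation}\label{eq:far}
c\in\arc{ab}\quad\text{and}\quad |b-c|\ge\sigma,
\end{equation}
and $c$ lies on the ray from $b$ pointing away from $a$. The analogous
statements hold for $D_n$.

Since \eqref{eq:far} is impossible on $A_0$, the set $C_n$ misses $A_0$ for
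large $n$. Likewise $D_n$ misses $A_1$. We claim that $C_n$ and $D_n$ then
intersect. If not, $C_n\cup A_1$ and $D_n\cup A_0$ are disjoint compact sets.
Choose a smooth function on $A$ equal to $1$ on the first and $0$ on the
second. A regular level set, at a value in $(0,1)$, is a finite union of circles
that avoids $C_n\cup D_n$ and separates $A_0$ from $A_1$. One of these circles
goes once around the annulus, so along it $b$ goes once around $K$. None of its
bent rays is blocked, contradicting Lemma~\ref{lem:loop}.

Now choose $(a_n,b_n)\in C_n\cap D_n$. We obtain points $c_n$ and $d_n$ on its
bent ray, which gives the required collinearity. By \eqref{eq:far} and its
analogue for $D_n$, a subsequence converges to a quadruple in $Q$.
\end{proof}

Taking every $h_{n,a}$ to be the identity shows that $Q$ is nonempty, which
recovers Denne's theorem. By compactness, there is a number $\eta>0$ such that
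in every quadruple of $Q$, the four points are at distance at least $\eta$ from
each other.

\section{Inscribed trefoils}

To apply Lemma~\ref{lem:hex}, we need chords that cross a given line and can be
pushed off it to either side. Viewed along the line, this is a question about
plane curves.

\begin{definition}
Let $\beta\colon[0,1]\to\R^2$ be a path and $O$ a point. A unit vector $e$ is
\emph{swept} from $O$ if there is a closed interval on which $\beta$ avoids $O$,
and on which a continuous polar angle of $\beta-O$ takes values on both sides
of an angle of~$e$. The swept directions form an open subset $U(O)$ of the
circle.
\end{definition}

We want two opposite directions to be swept. It is not quite enough for $O$ to
be interior to $\conv\beta$, because $\beta$ might consist of three thin petals
meeting at $O$. Such points are rare, for the same reason that a continuum has
only countably many points cutting it into three pieces.

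\begin{lemma}\label{lem:sweep}
Suppose no subpath of $\beta$ lies in a line. Then for all but countably many
points $O$ interior to $\conv\beta$, the open set $U(O)\cap-U(O)$ is nonempty.
\end{lemma}

\begin{proof}
Let $O$ be interior to $\conv\beta$, and suppose that $U=U(O)$ is disjoint
from~$-U$. The polar angle of $\beta-O$ is not constant on any interval.
Hence the direction from $O$ to any other point of $\beta$ lies in the closure
of $U$. It follows that $U$ is contained in no closed semicircle, so the origin
is in its convex hull. As $U$ has no antipodal pair, there are
$e_1,e_2,e_3\in U$ with the origin interior to their convex hull.

The open set $-U$ misses the closure of $U$. Thus the three rays from $O$ in the
directions $-e_i$ meet $\beta$ only at $O$. They cut the plane into three open
sectors, each containing one of the directions $e_i$. So we can choose rational
parameters $u_1,u_2,u_3$ with one of the points $\beta(u_i)$ in each sector.
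No two of these points can be joined within the image of $\beta$ without passing
through $O$.

It remains to see that one rational triple cannot serve two different points
$O$ and $O'$. If it did, follow $\beta$ from each $\beta(u_i)$ until it first
meets $\{O,O'\}$. Two of the three paths end at the same point, say $O$.
Together they join two of the points $\beta(u_i)$ while avoiding $O'$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:hulls}
Let $K$ be nowhere planar, let $a,d\in K$, and let $J$ and $J'$ be disjoint
subarcs of the interior of $\arc{ad}$, with $J$ coming first. Suppose that the
line through $a$ and $d$ meets the interiors of both $\conv J$ and $\conv J'$,
and that some affine function $f$ satisfies
$$f(a)<\min_{J'}f,\qquad \max_{J'}f<\min_J f,\qquad \max_J f<f(d).$$
Then $K$ has an inscribed trefoil with one edge arbitrarily close to
$\seg{ad}$.
\end{proposition}

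\begin{proof}
Project centrally from $a$ onto the level plane of $f$ through $d$. A subarc
whose image lies in a line is planar. So the images of $J$ and $J'$ satisfy the
hypothesis of Lemma~\ref{lem:sweep}, and the image of any small arc around $d$
is uncountable. The image $O$ of $d$ is interior to the convex hulls of the
images of $J$ and $J'$. All our hypotheses persist when $d$ moves slightly
along $K$. We may thus assume that $O$ is not one of the exceptional points of
the lemma for either arc.

Choose directions $e$ and $e'$ such that the image of $J$ sweeps $\pm e$ and
the image of $J'$ sweeps $\pm e'$. Each ranges over a nonempty open set, so we
can take them linearly independent. There are subarcs $I_+,I_-\subset J$ that
sweep $e$ and $-e$, respectively, and stay within angle $\pi/4$ of these
directions. They are disjoint, and after replacing $e$ by $-e$ if necessary,
$I_+$ comes first. Choose $I'_+,I'_-\subset J'$ in the same way for $e'$.

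Take affine coordinates with origin $a$, with $x$- and $y$-axes in the
directions $e$ and $e'$, and with $d$ on the positive $z$-axis. Then $z$ is a
positive multiple of $f-f(a)$. The direction from $O$ to the image of a point
of $J\cup J'$ is that of $xe+ye'$.

Since $I_+$ sweeps $e$, it contains a point $p$ with $y=0$ and $x>0$.
Since $I_-$ sweeps $-e$, it contains points $p'_k$ with $y<0$ whose directions
tend to $-e$. The compact arc $I_-$ avoids the $z$-axis, so a subsequence
converges to a point $p'\in I_-$ with $y=0$ and $x<0$. Similarly we find
$q\in I'_+$ with $x=0$ and $y>0$, and points $q'_k\in I'_-$ with $x>0$
converging to a point $q'$ with $x=0$ and $y<0$.

The segments $\seg{pp'}$ and $\seg{qq'}$ cross the $z$-axis at points
$c\in\conv J$ and $b\in\conv J'$. By the assumption on $f$, the order along the
axis is $a,b,c,d$. Lemma~\ref{lem:hex} now shows that
$a\,p\,p'_k\,q\,q'_k\,d$ is a trefoil for large $k$. Its vertices occur in this
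order along $K$.
\end{proof}

We now bend the rays so as to push the inner points of a quadrisecant into the
hulls of their neighborhoods. The outer points should not move, since they are
to be vertices of the hexagon. But we cannot know in advance which of $c$ and
$d$ will be outermost. So we push both, and arrange that the farther one moves
by a negligible fraction of the amount by which the nearer one does.

\begin{theorem}\label{thm:main}
Every nontrivial tame knot that is nowhere planar has an inscribed trefoil.
The trefoil can be chosen to have an edge longer than the shortest essential
secant of the knot.
\end{theorem}

\begin{proof}
Let $\sigma$, $Q$ and $\eta$ be as in the previous sections. For
$x=\gamma(t)$, set $W(x):=\gamma([t-\eps,t+\eps])$, where $\eps>0$ is so small
that $W(x)$ always lies within distance $\eta/3$ of $x$.

As $K$ is nowhere planar, $\conv W(x)$ has interior points. If $x+v$ is one of
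them, then $x'+v$ is interior to $\conv W(x')$ for all $x'\in K$ near $x$.
A partition of unity therefore gives a smooth, compactly supported vector
field $V$ on $\R^3$ with
\begin{equation}\label{eq:V}
x+V(x)\in\operatorname{int}\conv W(x)\qquad\text{for all }x\in K.
\end{equation}
For $a\in K$, define
$$h_{n,a}(z):=z+e^{-n(1+|z-a|)}\,V(z).$$
The second term and its Lipschitz constant tend to zero uniformly as
$n\to\infty$. So for large $n$ these maps are homeomorphisms satisfying the
hypotheses of Proposition~\ref{prop:bent}. That proposition gives points
$$(a_n,b_n,c_n,d_n)\to(a,b,c,d)\in Q.$$
Write $h_n:=h_{n,a_n}$. Reversing the orientation of $K$ interchanges the roles
of $c$ and $d$, so we may assume that the order along the limiting line is
$a,b,c,d$.

Let $x$ stand for either $b$ or $c$. For large $n$, the point $h_n(x_n)$ lies on
the segment from $a_n$ to $h_n(d_n)$. Hence some point $x_n^*$ of
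$\seg{a_nd_n}$ is within distance $|h_n(d_n)-d_n|$ of $h_n(x_n)$. Setting
$\delta_n:=e^{-n(1+|x_n-a_n|)}\in(0,1)$, we can write
$$x_n^*=(1-\delta_n)\,x_n+\delta_n\big(x_n+V(x_n)+w_n\big),$$
where
$$|w_n|\le e^{-n(|d_n-a_n|-|x_n-a_n|)}\max|V|.$$
Since $|d-a|-|x-a|=|d-x|\ge\eta$, we have $w_n\to0$. Thus $x_n+V(x_n)+w_n$
tends to $x+V(x)$, and by \eqref{eq:V} it is eventually interior to
$\conv W(x)$. Also $x_n\in W(x)$ for large $n$. By convexity, $x_n^*$ is
interior to $\conv W(x)$.

So for large $n$ the segment $\seg{a_nd_n}$ meets the interiors of the hulls of
both $J:=W(c)$ and $J':=W(b)$. These arcs lie within $\eta/3$ of $c$ and $b$,
while $a,b,c,d$ are at least $\eta$ apart. Hence $J$ and $J'$ are disjoint and
avoid $a_n$ and $d_n$. Since the cyclic order along $K$ is $a,c,b,d$, they lie
in the interior of $\arc{a_nd_n}$, with $J$ first. The same distance bounds show
that the function $f(z):=\langle z,d-a\rangle$ satisfies the inequalities of
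Proposition~\ref{prop:hulls} for $a_n$, $J'$, $J$ and $d_n$.

That proposition gives an inscribed trefoil with an edge as close as we like to
$\seg{a_nd_n}$. The length of this segment tends to
$|a-b|+|b-d|\ge\eta+\sigma$, so the edge can be taken longer than $\sigma$.
\end{proof}

\begin{corollary}\label{cor:analytic}
Every nontrivial real-analytic knot has an inscribed trefoil. Thus a tame knot
type is nontrivial if and only if all of its real-analytic representatives have
inscribed trefoils.
\end{corollary}

\begin{proof}
A real-analytic knot is tame. If one of its subarcs lies in a plane, then the
whole knot does, so it is trivial. Hence Theorem~\ref{thm:main} applies to every
nontrivial real-analytic knot. For the converse, a round circle has no
inscribed trefoil.
\end{proof}

\end{document}
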